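# Intervals of the permutation pattern poset need not be rank-unimodal or Sperner

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and Steingrímsson conjectured that every interval of the permutation pattern poset is rank-unimodal. We disprove this with an interval of layered permutations of rank 15. We then show that every permutation class not of polynomial growth, and also subword order on two letters, contains intervals of three kinds. In the first, a linear number of consecutive rank numbers occur in any prescribed relative order. In the second, any given number of peaks are separated by exponentially deep valleys. In the third, an antichain exceeds every rank level by an unbounded factor. The main tool is the greedy-embedding factorization of Björner and Sagan, applied from both ends of a word at once.

## 1. Introduction

Write $\sigma\le\pi$ if the permutation $\pi$ contains $\sigma$ as a pattern. The interval $[\sigma,\pi]$ has *rank* $|\pi|-|\sigma|$, and its *rank numbers* are
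$$a_k=\#\{\tau:\sigma\le\tau\le\pi,\ |\tau|=|\sigma|+k\}.$$
Its *rank polynomial* is $\sum_k a_kq^k$. The interval is *rank-unimodal* if $(a_k)$ weakly increases and then weakly decreases. It is *Sperner* if no antichain has more than $\max_k a_k$ elements.

**Conjecture** (McNamara and Steingrímsson [8, Conjecture 9.4]). *Every interval of the permutation pattern poset is rank-unimodal.*

### Previous results

The conjecture appears as Conjecture 2.2 in Vatter's problem collection [14]. Zhang and Zhang [16] still record it as a question in November 2026, and we know of no earlier counterexample. The best results known to us are all positive.

- Elizalde and McNamara [6] proved that all intervals of the *consecutive* pattern poset are rank-unimodal and strongly Sperner. They noted that neither property was known for the classical pattern poset.
- Pouzet and Rosenberg [9] proved a general theorem which implies that the rank numbers of $[\varnothing,\pi]$ weakly increase up to the middle rank.
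- For layered $\pi$, the interval $[\varnothing,\pi]$ is rank-unimodal in each of these cases:
  - the layer sizes are monotone (Sagan [10]; see [14]);
  - $|\pi|\le34$ (Albert and Vatter; see [14]);
  - there are at most six layers (Chen; see [16]);
  - the layer sizes are bitonic or have at most one descent (Zhang and Zhang [16]).
- In subword order, every lower interval has log-concave rank numbers (Chase [5]; see also [15]).

The analogous statement for Young's lattice is false, by work of Stanton [13].

### New results

A composition $(w_1,\dots,w_\ell)$ encodes the *layered* permutation that is the direct sum of decreasing permutations of lengths $w_1,\dots,w_\ell$. In compositions and words, exponents denote repetition.

**Theorem 1.** *Let $L=120000$. Let $\sigma$ and $\pi$ be the layered permutations with layer sizes*
$$2^{23}\,3^{L}\qquad\text{and}\qquad 2^{23}\,3\,2^{6}\,3^{L}.$$
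*Then $[\sigma,\pi]$ has rank $15$, and*
$$a_8=6344124,\qquad a_9=6183215,\qquad a_{10}=6273200.$$
*In particular $a_8>a_9<a_{10}$, so the conjecture is false.*

A *permutation class* is a down-set of the pattern poset, so its intervals are intervals of the whole poset. A class has *polynomial growth* if its number of members of length $n$ is bounded by a polynomial in $n$.

**Theorem 2.** *There are absolute constants $K_0,\delta_0>0$ with the following property. Let $\mathcal C$ be any permutation class not of polynomial growth, or let $\mathcal C$ be subword order on two letters.*

**(a)** *For every permutation $\theta$ of $\{1,\dots,r\}$, some interval of $\mathcal C$ of rank at most $K_0r$ has $r$ consecutive rank numbers that are distinct and in the same relative order as $\theta$.*

**(b)** *For every $r\ge1$ there are $\varepsilon>0$ and intervals $[\sigma,\pi]$ of $\mathcal C$, with $|\pi|$ arbitrarily large, having ranks $k_0>l_1>k_1>\dots>l_r>k_r$ such that*
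$$a_{k_i}\ge e^{\varepsilon|\pi|}\,a_{l_j}\quad\text{for all }i,j.$$

**(c)** *There are intervals $[\sigma,\pi]$ of $\mathcal C$, with $|\pi|$ arbitrarily large, containing an antichain of size at least $\delta_0\sqrt{|\pi|}\,\max_k a_k$.*

Taking $\theta$ alternating in (a) gives a number of peaks linear in the rank, which is optimal up to the constant. The exponential order in (b) is also optimal, since $1\le a_k\le2^{|\pi|}$. In a class of polynomial growth all rank numbers are polynomially bounded in $|\pi|$, so **(b) characterizes the classes that are not of polynomial growth**. Part (c) answers the Sperner question negatively. The theorem also shows that Chase's result does not extend to general intervals of subword order, even with unimodality in place of log-concavity.

We do not settle the special case $\sigma=\varnothing$, which is Conjecture 2.1 of [14].

### Method

Björner and Sagan [4, Section 3], building on Björner and Reutenauer [3], cut each word above $u$ along the unique rightmost embedding of $u$. This makes the series of all words above $u$ an unambiguous product, which a finite automaton can compute. They used this to study zeta and Möbius functions.

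We use the leftmost and rightmost embeddings together, for pairs of words in which the two differ by exactly one letter at prescribed cuts. An arbitrary embedding can switch from the first to the second but cannot switch back. The resulting transfer matrices are triangular, so the rank polynomial is a sum of products whose peaks and weights we can control.

Superposing sequences with different peaks is a familiar source of non-unimodality. Statement (a) is modelled on the theorem of Alavi, Malde, Schwenk and Erdős [1] on independent sets in graphs.

## 2. Proof of Theorem 1

Patterns of layered permutations are layered. In terms of compositions, $v\le w$ exactly when $v$ is obtained from $w$ by lowering some parts and discarding zeros [11]. Write $|v|$ for the sum of the parts of $v$.

Let $f_N(j)$ be the number of compositions $y\le2^N$ with $|y|=2N-j$. If such a $y$ has $N-i$ parts, then $j-2i$ of them are ones. Hence
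$$f_N(j)=\sum_{i=0}^{N}\binom{N-i}{j-2i}.$$

Put $u=2^{23}3^L$ and $w=2^{23}\,3\,2^6\,3^L$. We count the $v\in[u,w]$ with $|v|=|w|-j$, where $j\le7$. Such a $v$ has $L+1$ or $L$ threes. We claim that it has exactly one of the following forms:

1. $y\,3\,z\,3^L$, with $y\le2^{23}$ and $z\le2^6$;
2. $y\,3^L$, with $y\le2^{30}$;
3. $2^{23}\,3\,z\,3^i\,d\,3^{L-1-i}$, with $z\le2^6$, $d\in\{1,2\}$ and $0\le i\le L-1$.

If no three of $w$ is lowered, $v$ has form 1. If the first three is lowered, $v$ has form 2. Suppose another three is lowered, to $d\in\{0,1,2\}$. An embedding of $u$ then uses every three of $v$, so $v$ begins with $2^{23}3$. For $d\ne0$ this is form 3. For $d=0$ we have $v=2^{23}\,3\,z\,3^{L-1}$. This has form 2 if $z$ is empty, and form 3 with $i=0$ otherwise.

The three forms are distinguished by the number of threes and by whether a smaller part follows the first three. Within each form, $v$ determines the parameters. In form 3, for example, $d$ is the last part different from 3.

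Conversely, every listed composition is at most $w$, and those of form 3 contain $u$. In forms 1 and 2, the condition $j\le7$ leaves at least 23 of the first 30 parts of $w$ unchanged, so these compositions also contain $u$. Therefore, for $j\le7$,
$$a_{15-j}=\sum_{i=0}^jf_{23}(i)f_6(j-i)+f_{30}(j-1)+L\bigl(f_6(j-1)+f_6(j-2)\bigr).$$

The values of $f_6$ and $f_{23}$ are:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $f_6(j)$ | 1 | 6 | 16 | 25 | 26 | 20 | 13 | 8 |
| $f_{23}(j)$ | 1 | 23 | 254 | 1793 | 9087 | 35210 | 108473 | 272841 |

The three contributions are therefore:

| rank | form 1 | form 2 | form 3 | total |
|---|---|---|---|---|
| 8 | 1766219 | $f_{30}(6)=617905$ | $33L$ | 6344124 |
| 9 | 517027 | $f_{30}(5)=146188$ | $46L$ | 6183215 |
| 10 | 125388 | $f_{30}(4)=27812$ | $51L$ | 6273200 |

This proves Theorem 1. ∎

## 3. Reduction of Theorem 2 to words

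For words over a partially ordered alphabet, write $u\le w$ if there are indices $i_1<\dots<i_\ell$, where $\ell$ is the length of $u$, with $u(j)\le w(i_j)$ for all $j$. Such a choice of indices is an *embedding*, and we say that $w$ *contains* $u$. We treat two orders on $\{b,c\}^*$ simultaneously.

- In $\mathbb B$, the letters $b$ and $c$ are incomparable. This is binary subword order. Put $h=1$.
- In $\mathbb F$, we have $b<c$. With $b=1$ and $c=2$, this is the composition order on $\{1,2\}^*$ studied in [4]. Put $h=2$.

Give $b$ weight 1 and $c$ weight $h$, and let $|v|$ be the total weight of $v$. This is the rank function in both cases. In both orders, a letter $c$ can be embedded only in a letter $c$.

We use the following known theorem [2, 7].

> A permutation class not of polynomial growth contains, up to reversal, complementation and inversion, one of three classes: the layered permutations with layers of size at most 2; the concatenations of two increasing sequences; or the concatenations of an increasing sequence and a decreasing sequence.

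The encodings in the next proof are standard; compare [12].

**Lemma 3.** *Let $\mathcal C$ be a permutation class not of polynomial growth. For at least one of the orders $\mathbb B$ and $\mathbb F$, every interval $[u,w]$ with $bc\le u$ is isomorphic to an interval $[\sigma,\pi]$ of $\mathcal C$ with $|w|\le|\pi|\le|w|+1$.*

*Proof.* The symmetries are automorphisms of the pattern poset, so it suffices to treat the three listed classes. The first is isomorphic to $\mathbb F$.

For the second, let $\varphi(v)$ list the positions of the $c$'s in $v\in\mathbb B$ in increasing order, followed by the positions of the $b$'s in increasing order. The patterns of $\varphi(v)$ are exactly the $\varphi(v')$ with $v'\le v$. If $bc\le v$, then $\varphi(v)$ has a unique descent. This descent separates the two lists, so $v$ is the only preimage of $\varphi(v)$. For such $v$ it follows that $\varphi(v)\le\varphi(v'')$ if and only if $v\le v''$. Thus $\varphi$ maps $[u,w]$ isomorphically onto $[\varphi(u),\varphi(w)]$.

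For the third, let $\psi(v)$ list the positions of the $c$'s in increasing order, then $|v|+1$, then the positions of the $b$'s in decreasing order. This map is injective. In a nonempty pattern of $\psi(v)$, the largest retained entry serves as the peak. So the nonempty patterns of $\psi(v)$ are exactly the $\psi(v')$ with $v'\le v$, and $\psi$ gives the required isomorphism. ∎

It therefore suffices to prove (a), (b) and (c) in both $\mathbb B$ and $\mathbb F$, using intervals whose bottom element contains $bc$. From now on we work in either one of these two orders.

## 4. A triangular transfer matrix

**Definition.** A *block* is a pair of words $(x,w)$ such that:

- **(B1)** $xc\le w$ and $cx\le w$;
- **(B2)** $cxc\not\le w$;
- **(B3)** no proper prefix of $w$ contains $xc$, and no proper suffix of $w$ contains $cx$.

To a block we attach the intervals
$$\mathcal L=[xc,w],\qquad \mathcal R=[cx,w],\qquad \mathcal T=[x,w].$$
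Let $P$, $Q$ and $T$ be their respective rank polynomials, each with constant term 1. Put
$$D=T-(1+q^h)P,\qquad M(x,w)=\begin{pmatrix}P&D\\0&Q\end{pmatrix}.$$

By (B3), if $v\le w$ then no proper prefix of $v$ contains $xc$. Thus, for $v\in\mathcal L$, the leftmost embedding of $xc$ ends at the last letter of $v$. It follows that every word of $\mathcal L$ ends in $c$, and that *no word of $\mathcal L$ is a proper prefix of another*. Symmetrically, every word of $\mathcal R$ begins with $c$, and *no word of $\mathcal R$ is a proper suffix of another*.

Define an associative product by
$$(x,w)(x',w')=(xcx',\,ww').$$
Primes will denote objects attached to the second factor.

**Lemma 4.** *Let $(x,w)$ and $(x',w')$ be blocks, and let $v\le w$ and $v'\le w'$. Then:*

1. *$xcx'\le vv'$ if and only if $(v,v')\in(\mathcal L\times\mathcal T')\cup(\mathcal T\times\mathcal R')$;*
2. *$xcx'c\le vv'$ if and only if $(v,v')\in\mathcal L\times\mathcal L'$;*
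3. *$cxcx'\le vv'$ if and only if $(v,v')\in\mathcal R\times\mathcal R'$;*
4. *$xccx'\le vv'$ if and only if $(v,v')\in\mathcal L\times\mathcal R'$;*
5. *$cxcx'c\not\le vv'$.*

*Proof.* A word is contained in $vv'$ exactly when it splits as $ss'$ with $s\le v$ and $s'\le v'$. By (B3), $s$ cannot continue beyond the displayed factor $xc$, and $s'$ cannot begin before the displayed factor $cx'$. In part 4 this determines the split. In the other parts it leaves two splits, immediately before and immediately after the middle $c$. Condition (B2) excludes those with $s=cxc$ or $s'=cx'c$. The remaining splits give the stated conditions. ∎

**Proposition 5.** *The product of two blocks is a block, and*
$$M(xcx',ww')=M(x,w)\,M(x',w').$$

*Proof.* Parts 2, 3 and 5 of Lemma 4, with $v=w$ and $v'=w'$, give (B1) and (B2). Part 2, with $v=w$ and with $v'$ equal to $w'$ minus its last letter, gives the first half of (B3). The second half is symmetric.

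Every word below $ww'$ has the form $vv'$ with $v\le w$ and $v'\le w'$. Using double primes for the product block, Lemma 4 gives
$$\mathcal L''=\mathcal L\mathcal L',\qquad
\mathcal R''=\mathcal R\mathcal R',\qquad
\mathcal T''=\mathcal L\mathcal T'\cup\mathcal T\mathcal R'.$$
In each of these four concatenations the factorization of a word is unique, by the prefix property of $\mathcal L$ or the suffix property of $\mathcal R'$. In particular, $P''=PP'$ and $Q''=QQ'$.

Let $v\in\mathcal T$ and $v'\in\mathcal R'$. We claim that
$$vv'\in\mathcal L\mathcal T'\iff v\in\mathcal L\ \text{ or }\ vc\in\mathcal L.$$
Write $v'=cy$. Both $v'$ and $y$ belong to $\mathcal T'$, which proves the implication from right to left. Conversely, a prefix of $vv'$ that lies in $\mathcal L$ must be the shortest prefix containing $xc$. No proper prefix of $v$ contains $xc$, whereas $vc$ does. So that prefix is $v$ or $vc$, which proves the claim.

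Let $\mathcal L^-$ consist of the words of $\mathcal L$ with the final $c$ removed. The sets $\mathcal L$ and $\mathcal L^-$ are disjoint subsets of $\mathcal T$, and they contribute $q^hP$ and $P$ to $T$. By the claim, $\mathcal L\mathcal T'\cap\mathcal T\mathcal R'=(\mathcal L\cup\mathcal L^-)\mathcal R'$. Hence
$$T''=PT'+TQ'-(1+q^h)PQ'.$$
Subtracting $(1+q^h)PP'$ gives $D''=PD'+DQ'$, as required. ∎

Now let $(u,w)$ be the product of blocks $(x_1,w_1),\dots,(x_m,w_m)$. For $0\le t\le m$, put
$$\Phi_t=P_1\cdots P_t\,Q_{t+1}\cdots Q_m,\qquad
u_t=(x_1c)\cdots(x_tc)\,(cx_{t+1})\cdots(cx_m).$$
Proposition 5 gives the exact rank polynomial of $[u,w]$:
$$\sum_ka_kq^k=(1+q^h)\Phi_m+\sum_{t=1}^mP_1\cdots P_{t-1}\,D_t\,Q_{t+1}\cdots Q_m.\tag{1}$$

The word $u_t$ is $u$ with one extra $c$. Whenever $v_i\le w_i$ for all $i$, we have
$$u_t\le v_1\cdots v_m\iff v_i\in\mathcal L_i\ (i\le t)\ \text{ and }\ v_i\in\mathcal R_i\ (i>t).\tag{2}$$
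For $t=m$ and $t=0$, this follows by induction from parts 2 and 3 of Lemma 4. For other $t$, first apply part 4 to the product of the first $t$ blocks and the product of the rest.

Thus $[u_t,w]=\mathcal L_1\cdots\mathcal L_t\mathcal R_{t+1}\cdots\mathcal R_m$. The factorization is again unique, so this subinterval has rank polynomial $\Phi_t$. In particular,
$$a_{k+h}\ge[q^k]\Phi_t\qquad(0\le t\le m).\tag{3}$$

## 5. Three kinds of block

Write $[n]=1+q+\dots+q^{n-1}$. The *mean* of a nonzero polynomial $F$ with nonnegative coefficients is $F'(1)/F(1)$; from here on, primes on polynomials denote derivatives. Means add under multiplication.

### The block $S$, which moves the mean

Let
$$S=(c\,b^{3+h}c,\ \ c\,b^3c\,b^3c\,b\,c).$$
Number the four $c$'s of $w$ from left to right. The word $b^{3+h}$ does not fit between two consecutive ones. Hence $cxc\not\le w$. Moreover, an embedding of $xc$ must send its $c$'s to numbers $1,3,4$, and an embedding of $cx$ must send them to numbers $1,2,4$. Both embeddings exist, because $b^{3+h}\le b^3cb$ in both orders. So $S$ is a block, and
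$$\mathcal L=\{c\,y\,c\,z\,c:\ b^{3+h}\le y\le b^3cb^3,\ z\le b\},$$
$$\mathcal R=\{c\,z\,c\,y\,c:\ z\le b^3,\ b^{3+h}\le y\le b^3cb\}.$$

The interval $[b^{3+h},b^3cb^3]$ consists of two families:

- the words $b^i$ with $3+h\le i\le5+h$, which contribute $1+q+q^2$;
- the words $b^icb^j$ with $i,j\le3$ and $i+j\ge4$, which contribute $3q+2q^2+q^3$.

The interval $[b^{3+h},b^3cb]$ has rank one. Therefore
$$P_S=(1+q)(1+4q+3q^2+q^3),\qquad Q_S=(1+q)[4].$$
We have $P_S(1)=18$ and $Q_S(1)=8$. The means are $2-\frac1{18}$ and $2$, respectively.

### The block $Y$, which balances $S$

Let
$$Y=(c\,b^2c,\ \ c\,b^2c\,b^7c).$$
Both $xc$ and $cx$ embed in $w$, and every such embedding uses all three $c$'s. So $Y$ is a block, with
$$\mathcal L=\{cb^2cb^jc:0\le j\le7\},\qquad
\mathcal R=\{cb^icb^jc:0\le i\le2,\ 2\le j\le7\}.$$
Thus $P_Y=[8]$ and $Q_Y=[3][6]$. We have $P_Y(1)=8$ and $Q_Y(1)=18$, and both means equal $\frac72$.

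### The blocks $Z_\kappa$, which supply weights

Put $E=(1+q)^{2-h}$. For every odd $\kappa=2N+1\ge1$ there is a block $Z_\kappa$ with
$$M(Z_\kappa)=\begin{pmatrix}E&\kappa q\\0&E\end{pmatrix}.\tag{4}$$

In $\mathbb F$, take $(x,w)=(c^{\kappa-1},c^\kappa)$. Then $P=Q=1$. The middle elements of $[x,w]$ arise by lowering one letter of $w$ to $b$, so $T=1+\kappa q+q^2$.

In $\mathbb B$, take $(x,w)=((cb)^Nc,(cb)^{N+1}c)$. Both $xc$ and $cx$ arise by deleting one $b$ from $w$, so $P=Q=1+q$. The $\kappa+2$ single-letter deletions of $w$ are distinct. Each contains $x$, because deleting any two adjacent letters of $w$ gives $x$. So $T=1+(\kappa+2)q+q^2$.

In both cases, every embedding of $xc$ or $cx$ uses all the $c$'s of $w$. This gives (B2) and (B3), and (4) follows.

Every product used below has $S$ as a factor, so its bottom word contains $bc$, as Lemma 3 requires.

## 6. Proof of Theorem 2(a)

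Consider the product
$$Z_{\kappa_0}\,S\,Z_{\kappa_1}\,S\cdots S\,Z_{\kappa_m}.$$
Its interval has rank $4m+(m+1)(2-h)+h\le5m+2$. By (1) and (4), its rank polynomial is
$$q\sum_{t=0}^m\kappa_t\,E^mP_S^{\,t}Q_S^{\,m-t}+F_m(q),\tag{5}$$
where $F_m$ does not depend on the $\kappa_t$. Set
$$A=\frac{1+4q+3q^2+q^3}{9},\qquad B=\frac{[4]}{4},\qquad C=\Bigl(\frac{1+q}{2}\Bigr)^{3-h}.$$
Then $E^mP_S^tQ_S^{m-t}$ is a positive multiple of
$$\Psi_t=C^mA^tB^{m-t}.$$
Let $\alpha<\beta$ be the means of $CA$ and $CB$. Put $\gamma=(\alpha+\beta)/2$ and $k=\lfloor\gamma m\rfloor$.

**Lemma 6.** *There is a constant $K_1$ with the following property. Let $r\ge1$ and $m\ge K_1r$. Suppose that a real polynomial $H$ of degree at most $r$ satisfies $H(1)=0$ and*
$$s_t:=[q^k]\,H\Psi_t\ge0\qquad(0\le t\le m).$$
*Then $H=0$.*

*Proof.* Suppose $H\ne0$, and scale it so that the absolute values of its coefficients sum to 1. All implied constants below are independent of $m$, $r$, $H$ and $\omega$.

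*Choice of constants.* We have
$$36(B-A)=(1-q)(5-2q-5q^2).$$
The quadratic factor has roots $(-1\pm\sqrt{26})/5$. So the only zero of $B-A$ on the unit circle is the simple zero at 1. Since $\alpha<\gamma<\beta$, we can fix $\rho>1$ close to 1, and then $\delta>0$, such that $B-A$ has no other zero in the annulus $\Omega=\{\rho^{-1}\le|q|\le\rho\}$ and
$$(CA)(\rho)\,\rho^{-\gamma}\le e^{-4\delta},\qquad
(CB)(\rho^{-1})\,\rho^{\gamma}\le e^{-4\delta}.\tag{6}$$

For complex $\omega$ near 1, put $\lambda=B(\omega)/A(\omega)$. By continuity and Rouché's theorem, we can fix $0<\eta<1-\rho^{-1}$ so that the following hold whenever $|\omega-1|\le\eta$:

- $B-\lambda A$ is bounded away from zero on $\partial\Omega$, uniformly in $\omega$, and its only zero in $\Omega$ is a simple zero at $\omega$;
- $|\lambda|\le e^\delta$, $\ |B(\omega)|\ge\frac12$, and $|(CB)(\omega)|\,|\omega|^{-\gamma}\ge e^{-\delta}$.

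*A contour integral.* Summing a geometric series gives
$$\sum_{t=0}^ms_t\lambda^t
=\frac1{2\pi i}\oint_{|q|=\rho}
H\,\frac{B\,(CB)^m-\lambda^{m+1}A\,(CA)^m}{B-\lambda A}\,\frac{dq}{q^{k+1}}.$$
The polynomials $CA$ and $CB$ have nonnegative coefficients, so on a circle about 0 their moduli are largest on the positive real axis. By (6), the term containing $(CA)^m$ therefore contributes $O(\rho^re^{-3\delta m})$.

For the term containing $(CB)^m$, move the contour to $|q|=\rho^{-1}$. There the integral is $O(e^{-4\delta m})$, again by (6). The move picks up the residue at $\omega$. Hence
$$\sum_{t=0}^ms_t\lambda^t=H(\omega)J(\omega)+O(\rho^re^{-3\delta m}),\tag{7}$$
where
$$J(\omega)=\frac{B(\omega)\,(CB)(\omega)^m}{\bigl(B'(\omega)-\lambda A'(\omega)\bigr)\,\omega^{k+1}}.$$
Our choice of $\eta$ gives $1/J(\omega)=O(e^{\delta m})$.

*Using positivity.* Take $\omega=1$ in (7). Then $\lambda=1$ and $H(1)=0$, so $\sum_ts_t=O(\rho^re^{-3\delta m})$. Since every $s_t$ is nonnegative, for general $\omega$ we obtain
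$$\Bigl|\sum_ts_t\lambda^t\Bigr|\le e^{\delta m}\sum_ts_t=O(\rho^re^{-2\delta m}).$$
Substituting this into (7) shows that $H(\omega)=O(\rho^re^{-\delta m})$ throughout the disc $|\omega-1|\le\eta$.

Write $H=\sum_{j=0}^rg_j(q-1)^j$. Cauchy's estimates give $g_j=O(\eta^{-j}\rho^re^{-\delta m})$. By our normalization,
$$1\le\sum_{j=0}^r2^j|g_j|=O\bigl((2\rho/\eta)^re^{-\delta m}\bigr).$$
This is impossible when $m\ge K_1r$ and $K_1$ is large enough. ∎

Take $m=\lceil K_1r\rceil$, and consider the vectors of consecutive differences
$$d_t=\bigl([q^{k-i}]\,(1-q)\Psi_t\bigr)_{i=0}^{r-1}\in\mathbb R^r\qquad(0\le t\le m).$$
Their nonnegative combinations fill $\mathbb R^r$. Otherwise the cone they generate would lie in a closed half-space, so some nonzero vector $(\ell_i)$ would have nonnegative inner product with every $d_t$. Then $H=(1-q)\sum_i\ell_iq^i$ would contradict Lemma 6.

We can therefore choose $y_t\ge0$ so that the coefficients of $\sum_ty_t\Psi_t$ in degrees $k-r+1,\dots,k$ equal $\theta(1),\dots,\theta(r)$ plus a common constant. Rewrite this polynomial as $\sum_tz_tE^mP_S^tQ_S^{m-t}$, with $z_t\ge0$.

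In (5), choose positive odd integers $\kappa_t=Nz_t+O(1)$ and let $N\to\infty$ with $m$ fixed. The rank polynomial divided by $N$ tends to $q\sum_ty_t\Psi_t$. So for large $N$, the numbers $a_{k-r+2},\dots,a_{k+1}$ are distinct and ordered as $\theta$. The rank is at most $5m+2=O(r)$. This proves (a). ∎

## 7. Proof of Theorem 2(b) and (c)

Let $G=YS$. By Proposition 5, $P_G$ and $Q_G$ have degree 11 and satisfy $P_G(1)=Q_G(1)=144$. Their means are $\frac{11}2-\frac1{18}$ and $\frac{11}2$.

Consider any product of $m$ blocks, each equal to $S$, $Y$ or $G$. We need two estimates.

*An upper bound.* Each $P_t$ has positive coefficients in all degrees up to $\deg P_t$, and $\deg D_t\le\deg P_t+2$. So $D_t$ is coefficientwise at most a fixed multiple of $(1+q+q^2)P_t$. By (1), there is an absolute constant $K_2$ such that
$$a_k\le K_2\sum_{t=0}^m\ \sum_{i=0}^2\,[q^{k-i}]\Phi_t\qquad\text{for all }k.\tag{8}$$

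*A lower bound.* The polynomial $\Phi_t/\Phi_t(1)$ is the probability generating function of a sum of $m$ independent random variables with values in $\{0,\dots,11\}$. By Chebyshev's inequality, any such sum $X$ lies within $11\sqrt m$ of its mean with probability at least $3/4$. Hence
$$\Pr(X=k)\ge\frac1{31\sqrt m}\quad\text{for some }k\text{ with }|k-\mathbb EX|\le11\sqrt m.\tag{9}$$

### Deep valleys

Fix $r$ and take the product $(Y^nS^n)^r$, so that $m=2rn$. We let $n\to\infty$, and constants may depend on $r$. Put
$$V=144^{rn},\qquad \mu_j=\frac{11rn}{2}-\frac{jn}{18}\quad(0\le j\le r).$$

Changing one factor $Q_Y$ to $P_Y$ multiplies the value at 1 by $4/9$ and preserves the mean. Changing one factor $Q_S$ to $P_S$ multiplies the value at 1 by $9/4$ and lowers the mean by $1/18$. Every $t\in\{0,\dots,m\}$ can be written as $2nj\pm i$ with $0\le j\le r$ and $0\le i\le n$. For this $t$,
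$$\Phi_t(1)=V(4/9)^i,\qquad |\operatorname{mean}(\Phi_t)-\mu_j|\le i/18.\tag{10}$$

Apply (3) and (9) with $t=2nj$. We obtain ranks $k_j=\mu_j+O(\sqrt n)$ such that
$$a_{k_j}\ge\frac{V}{31\sqrt{2rn}}.$$

Put $l_j=\lfloor\mu_j+n/36\rfloor$ for $1\le j\le r$. For large $n$ we have $k_0>l_1>k_1>\dots>l_r>k_r$. Let $l$ be any one of the $l_j$. It is at distance at least $n/36-1$ from each of $\mu_0,\dots,\mu_r$. We bound each term of (8) at $k=l$, according to the value of $i$ in (10).

- If $i\ge n/4$, then every coefficient of $\Phi_t$ is at most $V(4/9)^{n/4}$.
- If $i<n/4$, then $l$, $l-1$ and $l-2$ are at distance at least $n/72-3$ from the mean of $\Phi_t$. By Hoeffding's inequality, the corresponding coefficients are at most
$$2V\exp\Bigl(-\frac{2(n/72-3)^2}{121\cdot2rn}\Bigr).$$

The sum in (8) has $O(n)$ terms. So $a_l\le Ve^{-\varepsilon_1n}$ for some $\varepsilon_1>0$ and all large $n$. The weight of the top word is a constant multiple of $n$, and (b) follows. ∎

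### Large antichains

Take the product $G^m$, and let $\mathcal L$ and $\mathcal R$ be the intervals attached to $G$. Both have 144 elements, but their rank polynomials differ. So we can fix $v\in\mathcal L\setminus\mathcal R$ and $v'\in\mathcal R\setminus\mathcal L$. For $1\le t\le m-1$, put
$$W_t=\mathcal L^{\,t-1}\,v\,v'\,\mathcal R^{\,m-t-1}.$$

By (2), every word of $W_t$ contains $u_t$ and contains no $u_s$ with $s\ne t$. Words from different sets $W_t$ are therefore distinct and incomparable.

Each $W_t$ has $144^{m-2}$ elements, by uniqueness of factorization. The rank of a uniformly random element is a constant plus a sum of $m-2$ independent variables in $\{0,\dots,11\}$. By (9), some rank level of $W_t$ has at least $144^{m-2}/(31\sqrt m)$ elements. The union of one such level for each $t$ is an antichain of size at least
$$\frac{(m-1)\,144^{m-2}}{31\sqrt m}.\tag{11}$$

It remains to show that $\max_ka_k=O(144^m)$. Let $X_t$ have probability generating function $\Phi_t/144^m$. Split its $m$ independent summands into two groups of size at least $\lfloor m/2\rfloor$, with sums $X'$ and $X''$.

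Both $P_G$ and $Q_G$ are $1+q$ times a polynomial with nonnegative coefficients. So each of $X'$ and $X''$ is a $\operatorname{Bin}(\lfloor m/2\rfloor,\frac12)$ variable plus an independent variable. All their point probabilities are therefore $O(m^{-1/2})$.

Fix $k$ and let $e_t=|k-\mathbb EX_t|$. If $X_t=k$, then one of $X'$ and $X''$ deviates from its mean by at least $e_t/2$, and its value determines the value of the other. Independence and Chebyshev's inequality give
$$\Pr(X_t=k)=O\Bigl(\frac{m^{-1/2}}{1+e_t^2/m}\Bigr).$$
The means $\mathbb EX_t=11m/2-t/18$ are spaced $1/18$ apart. Summing over $t$ therefore gives $\sum_t\Pr(X_t=k)=O(1)$, uniformly in $k$. By (8), $\max_ka_k=O(144^m)$.

The antichain in (11) thus exceeds every rank level by a factor of at least a positive constant times $\sqrt m$. The weight of the top word is a constant multiple of $m$. This proves (c), and Lemma 3 completes the proof of Theorem 2. ∎

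## References

1. Y. Alavi, P. J. Malde, A. J. Schwenk and P. Erdős, The vertex independence sequence of a graph is not constrained, *Congr. Numer.* 58 (1987), 15–23.
2. M. H. Albert, M. D. Atkinson and R. Brignall, Permutation classes of polynomial growth, *Ann. Comb.* 11 (2007), 249–264.
3. A. Björner and C. Reutenauer, Rationality of the Möbius function of subword order, *Theoret. Comput. Sci.* 98 (1992), 53–63.
4. A. Björner and B. E. Sagan, Rationality of the Möbius function of a composition poset, *Theoret. Comput. Sci.* 359 (2006), 282–298.
5. P. J. Chase, Subsequence numbers and logarithmic concavity, *Discrete Math.* 16 (1976), 123–140.
6. S. Elizalde and P. R. W. McNamara, The structure of the consecutive pattern poset, *Int. Math. Res. Not.* (2018); arXiv:1508.05963.
7. S. Huczynska and V. Vatter, Grid classes and the Fibonacci dichotomy for restricted permutations, *Electron. J. Combin.* 13 (2006), R54.
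8. P. R. W. McNamara and E. Steingrímsson, On the topology of the permutation pattern poset, *J. Combin. Theory Ser. A* 134 (2015), 1–35.
9. M. Pouzet and I. G. Rosenberg, Sperner properties for groups and relations, *European J. Combin.* 7 (1986), 349–370.
10. B. E. Sagan, Compositions inside a rectangle and unimodality, *J. Algebraic Combin.* 29 (2009), 405–411.
11. B. E. Sagan and V. Vatter, The Möbius function of a composition poset, *J. Algebraic Combin.* 24 (2006), 117–136.
12. J. P. Smith, Intervals of permutations with a fixed number of descents are shellable, *Discrete Math.* 339 (2016), 118–126.
13. D. Stanton, Unimodality and Young's lattice, *J. Combin. Theory Ser. A* 54 (1990), 41–53.
14. V. Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, *Discrete Math. Theor. Comput. Sci.* 28:1 (2026); arXiv:2602.16355.
15. V. Vatter, Log-concavity of subsequence counts of words, arXiv:2608.22147 (2026).
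16. Y. Zhang and Z. Zhang, Unimodality of generalized subword counts in one-descent and bitonic compositions, arXiv:2611.28619 (2026).
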